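\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Equivariant $K$-Theory and Bundles over Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The symmetric group $\Sigma_n$ acts freely on the space $C_n(\R^d)$ of $n$
ordered distinct points of $\R^d$. Its permutation representation on $\R^n$
therefore defines a flat vector bundle $\xi$ over the quotient
\[
B_n(\R^d)=C_n(\R^d)/\Sigma_n .
\]
Some multiple of $\xi$ is stably trivial, and we write $s(d,n)$ for the order of
$\xi-n$ in $KO(B_n(\R^d))$. For $n=2$ the base is homotopy equivalent to
$\R P^{d-1}$, and $\xi=1+L$ with $L$ the Hopf bundle. Adams \cite{Ad} showed that
$L-1$ generates $\widetilde{KO}(\R P^r)$ and has order $2^{\phi(r)}$, where
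$\phi(r)$ counts the integers $0<i\le r$ with $i\equiv 0,1,2,4 \bmod 8$. For
general $n$ put
\begin{equation}
a(d,n)=2^{\phi(d-1)}\prod_{3\le p\le n}p^{[(d-1)/2]}, \tag{1.1}
\end{equation}
the product being over primes. After work of Cohen, Mahowald and Milgram
\cite{CMM} on the plane and of Yang \cite{Ya} on the odd primes, F.~Cohen,
R.~Cohen, Kuhn and Neisendorfer \cite{CCKN} proved in 1983 that
\begin{equation}
\begin{array}{ll}
s(d,n)=a(d,n) & \text{if } d\not\equiv 0 \bmod 4,\\[2pt]
s(d,n)=a(d,n)\ \text{ or }\ 2a(d,n)\quad & \text{if } d\equiv 0 \bmod 4,
\end{array} \tag{1.2}
\end{equation}
the smaller value being the conjectured one. The problem has since been studied
for surfaces \cite{CCMM}, spheres \cite{Re} and graphs \cite{CH}, but as far as
we know the factor $2$ in (1.2) has never been decided.

The upper bounds in (1.2) come from the homotopy theory of iterated loop spaces.
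We shall use instead Adams operations and a transfer. The circle-equivariant
calculation in \S2 has a parallel in work of Atiyah \cite{At}. He found that a map out of
$C_n(\R^3)$, which says little in ordinary cohomology, becomes transparent once
the rotations of $\R^3$ are taken into account, because the equivariant theory
can be read off from fixed points. In $K$-theory the torsion then lies at the
roots of unity given by the finite isotropy groups. On $B_n(\R^d)$ a rotation of
order $j$ fixes a regular $j$-gon, and $\xi-n$ is visible at the $j$-th roots of
unity for every $2\le j\le n$. This is too many to give the right order. However,
for a prime $p$, the class
\[
\kappa_p=\psi^p\xi-\xi
\]
(where $\psi^p$ is the Adams operation) is visible only at the primitive $p$-th
roots of unity. Its annihilator can be found exactly, and at the prime $p$ the
class $\xi-n$ can be recovered from it. The outcome is\medskip

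\noindent\textbf{Theorem 1.\quad For all $d\ge2$ and $n\ge2$ the order of
$\xi-n$ in $KO(B_n(\R^d))$ is $a(d,n)$.}\medskip

The new case is $d\equiv0\bmod 4$, but the proof treats all $d$ together and
makes no use of (1.2).

There is a more concrete version of the theorem. The space $B_n(\R^d)$ has the
homotopy type of a complex of dimension $(d-1)(n-1)$ (see \cite{BZ}), and
$a=a(d,n)$ is at least $d$. Hence the Whitney sum $a\xi$, having rank greater
than this dimension, is actually trivial. For the summands
$D_{d,n}X=C_n(\R^d)_+\wedge_{\Sigma_n}X^{\wedge n}$ in the stable splitting of
$\Omega^d\Sigma^dX$, a trivialisation gives the periodicity
\[
D_{d,n}(\Sigma^{a}X)\cong\Sigma^{an}D_{d,n}(X).
\]
When $4$ divides $d$ this halves the period supplied by (1.2).

As an illustration take $d=n=4$, so that $a=12$. The relevant characters of
$\Sigma_4$ are
\[
\begin{array}{c|ccccc}
 & 1 & (12) & (12)(34) & (123) & (1234)\\ \hline
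4-\xi & 0&2&4&3&4\\
\kappa_2 & 0&2&4&0&0\\
\psi^2\kappa_2 & 0&0&0&0&4\\
\kappa_3 & 0&0&0&3&0
\end{array}
\]
and so $4-\xi=\kappa_2+\psi^2\kappa_2+\kappa_3$. The class $\kappa_2$ involves
the points only two at a time, and $\kappa_3$ only three at a time. We shall see
that for this reason $4\kappa_2=0$ and $6\kappa_3=0$ in $KO(B_4(\R^4))$. Thus
$12(\xi-4)=0$.

The same method applies with any manifold in place of $\R^d$. In \S4 we show
that the $p$-part of the order is always controlled by configurations of just
$p$ points, and that for $p>d+1$ it is the same for all $d$-manifolds. In \S5 we
find the exact order for every sphere of dimension at least $3$.

The fixed-point calculation is in \S2 and the proof of Theorem 1 is in \S3. Two
of the devices used there are familiar from other settings. The passage from $n$
points to $p$ by a transfer is in the spirit of the Kahn--Priddy theorem, and the
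nilpotence of $\psi^p$ on $p$-torsion is standard in $K$-theory.

\section{Localisation at roots of unity}

We start with the few general facts that will be needed (see \cite{Se}).
Throughout, $K$ and $KO$ denote Grothendieck groups of vector bundles and all
spaces are finite-dimensional. Let a finite group $G$ act freely on $X$,
commuting with an action of the circle $S$. Then
$K_S(X/G)=K_{G\times S}(X)$, and every element of
\[
R(G\times S)=R(G)[q,q^{-1}]
\]
gives a class in this group. The coefficient ring has no torsion, and identities
in it can be checked on characters. The passage from representations to bundles
commutes with the Adams operations, which act on characters by
$(\psi^kW)(g)=W(g^k)$. It takes induction from a subgroup $H$ to the direct image
along the covering $X/H\to X/G$, and this direct image is a homomorphism of
$\Z[q,q^{-1}]$-modules. Forgetting $S$, the same statements hold for $KO$. All
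representations of $\Sigma_n$ are real, so an identity between their characters
may be used in either theory.

Let $E$ be a complex representation of $G\times S$. Its Euler class
$\lambda_{-1}(E)$ has character $\det(1-g)$, and
\begin{equation}
\textbf{an equivariant map $X\to E-\{0\}$ forces $\lambda_{-1}(E)=0$ in
$K_{G\times S}(X)$,} \tag{2.1}
\end{equation}
since such a map makes the Koszul complex exact. When $X$ is the unit sphere of
$E$ this is the only relation:
\begin{equation}
K_{G\times S}(X)=R(G\times S)/(\lambda_{-1}E). \tag{2.2}
\end{equation}
These two statements are the form of the localisation theorem that we shall use.

Now write
\[
\R^d=A\oplus\C^m,\qquad m=[(d-1)/2],
\]
where the axis $A$ is $\R$ or $\C$. Let $S$ act trivially on $A$ and by scalar
multiplication on $\C^m$. We denote the cyclotomic polynomials by $\Phi_j(q)$.

We first look at the fixed points of a rotation of order $j$, where
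$2\le j\le n$ and $m\ge1$. Let $\zeta$ be a primitive $j$-th root of unity. For a
unit vector $z\in\C^m$ take the regular polygon
$\zeta z,\zeta^2z,\dots,\zeta^jz$, together with $n-j$ points held fixed on the
axis. This embeds $S^{2m-1}$ in $C_n(\R^d)$. The image is preserved by $S$ and by
the group $\Gamma$ generated by a $j$-cycle $c$, which acts on $z$ through a
faithful character $\chi$. By (2.2)
\[
K_{\Gamma\times S}(S^{2m-1})=R(\Gamma)[q,q^{-1}]/(1-\chi q)^m .
\]
Suppose that $W\in R(\Sigma_n)$ and $f\in\Z[q,q^{-1}]$ satisfy $f(q)W=0$ in
$K_S(B_n(\R^d))$. Restricting to the polygons and evaluating characters at $c$,
we find that $(1-\chi(c)q)^m$ divides $W(c)f(q)$ in $\C[q,q^{-1}]$. Since $f$ has
integer coefficients,
\begin{equation}
\textbf{if $W(c)\ne0$ then $\Phi_j(q)^m$ divides $f(q)$.} \tag{2.3}
\end{equation}

For $W=\xi-n$ we have $W(c)=-j$, so that every $\Phi_j^m$ with $2\le j\le n$ must
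divide $f$. The value of their product at $q=1$ is
$\operatorname{lcm}(1,\dots,n)^m$, which for large $n$ is much bigger than (1.1).
We therefore look for classes which meet only one family of polygons.

The character of $\xi$ counts fixed points. If $p$ is prime, a point is fixed by
$g^p$ but not by $g$ exactly when it lies on a $p$-cycle of $g$. Hence
\[
\kappa_p(g)=p\cdot(\text{number of $p$-cycles of } g).
\]
In particular $\kappa_p=0$ for $p>n$. When $n=p$ we write $\eta$ for $\kappa_p$;
it takes the value $p$ on $p$-cycles and $0$ elsewhere. The formula for an induced
character then gives, for all $n\ge p$,
\begin{equation}
\kappa_p=\operatorname{Ind}_{\Sigma_p\times\Sigma_{n-p}}^{\Sigma_n}(\eta\otimes1).
\tag{2.4}
\end{equation}

Let $V$ be the representation of $\Sigma_p$ on $\C^p$ modulo the diagonal. A
permutation which is not a $p$-cycle has a non-zero fixed vector in $V$, while a
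$p$-cycle has $\det(1-qg)=\Phi_p(q)$ on $V$. Comparing characters we get
\begin{equation}
\eta=\lambda_{-1}(V),\qquad \eta^2=p\eta,\qquad
\eta\cdot\lambda_{-1}(V\otimes q)=\Phi_p(q)\,\eta. \tag{2.5}
\end{equation}

Now $\R^d\subset\C\oplus\C^m$, and a configuration of $p$ distinct points does
not lie on the diagonal. So there is a map
\[
C_p(\R^d)\to V\otimes(\C\oplus\C^m)-\{0\}
\]
compatible with $\Sigma_p\times S$. By (2.1) and (2.5) it follows that
$\Phi_p(q)^m\eta=0$ in $K_S(B_p(\R^d))$. We pull this relation back along the map
$C_n(\R^d)\to C_p(\R^d)$ which keeps the first $p$ points, and which is compatible
with $\Sigma_p\times\Sigma_{n-p}\times S$. Then we take the direct image on
$B_n(\R^d)$. By (2.4) the result is $\Phi_p(q)^m\kappa_p=0$. On the other hand
(2.3) applies to $W=\kappa_p$ with $j=p$. We have therefore proved\medskip

\noindent\textbf{Theorem 2.\quad For every prime $p\le n$ the annihilator of
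$\psi^p\xi-\xi$ in the $\Z[q,q^{-1}]$-module $K_S(B_n(\R^d))$ is generated by
$\Phi_p(q)^m$, where $m=[(d-1)/2]$.}\medskip

Forgetting the action of $S$ means putting $q=1$. Since $\Phi_p(1)=p$ we obtain
\begin{equation}
p^m\kappa_p=0\quad\text{in } K(B_n(\R^d)). \tag{2.6}
\end{equation}

We shall also need to know that nothing has been lost in this specialisation.
This is the known lower bound \cite{Ya,CCKN}, and we include a short proof. Take
$n=p$, $d=2m+1$ with $m\ge1$, and let $\Gamma$ be generated by a $p$-cycle. By
(2.5) the class $p^{m-1}\eta=\eta^m$ is the Euler class of $V\otimes\C^m$.
Projection to $\C^m$ gives a section of this bundle, whose zeros are, up to
translation, the $p!$ Weyl chambers fixed by $S$ which appear in \cite{At}. We
claim that
\begin{equation}
p^{m-1}\eta\ne0\quad\text{in } K(C_p(\R^{2m+1})/\Gamma). \tag{2.7}
\end{equation}

The integral cohomology of $C_p(\R^{2m+1})$ lies in the degrees $2mi$ with
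$0\le i\le p-1$. In degree $2mi$ it is a direct sum, compatible with $\Sigma_p$,
of free abelian groups indexed by the partitions of $\{1,\dots,p\}$ into $p-i$
blocks \cite{Co}. For $0<i<p-1$ the group $\Gamma$ permutes these partitions
freely, so the corresponding modules have no higher $\Gamma$-cohomology. Also
$H^*(B\Gamma,\Z)$ is even. Thus the spectral sequence of the covering has no
terms of odd total degree less than $D=2m(p-1)$, and $D$ is the homotopy dimension
of the quotient. It follows that the quotient has no odd cohomology, and that
$H^D(B\Gamma,\Z)$ injects into its cohomology. The top Chern class of
$V\otimes\C^m$ is non-zero in $H^D(B\Gamma,\Z)$, being $((p-1)!)^m$ times a
generator. Up to sign it is the leading term of $\eta^m$ in the
Atiyah--Hirzebruch spectral sequence, which collapses. This proves (2.7).

\section{$KO$-Theory}

Two things remain to be done. We must return from $\kappa_p$ to $\xi$, and at the
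prime $2$ we must find the real analogue of (2.6).

The first step works for the configuration space $B_n(M)$ of any connected
manifold $M$ of dimension at least $2$. We assert that
\begin{equation}
\textbf{$\xi-n$ and $\kappa_p$ have the same order in
$KO(B_n(M))\otimes\Z_{(p)}$.} \tag{3.1}
\end{equation}
In one direction this is clear, because $\kappa_p=(\psi^p-1)(\xi-n)$ and $\psi^p$
is additive. For the other, let $P$ be a Sylow $p$-subgroup of $\Sigma_n$ and let
$p^r$ be its exponent. The character of $\psi^{p^r}\xi-n$ vanishes on $P$, so this
class becomes zero on the covering $C_n(M)/P$. Pulling back to this covering and
then taking the direct image is multiplication by a bundle of rank
$[\Sigma_n:P]$. That bundle is a unit after localising at $p$, since its rank is
prime to $p$ and classes of rank zero are nilpotent. Hence $\psi^{p^r}\xi=n$ in
$KO(B_n(M))\otimes\Z_{(p)}$, and in this group
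\[
n-\xi=\psi^{p^r}\xi-\xi=(1+\psi^p+\psi^{p^2}+\dots+\psi^{p^{r-1}})\,\kappa_p .
\]
The operator on the right is additive, so (3.1) follows.

Now take $M=\R^d$. For $p>n$ we have $\kappa_p=0$. For odd $p\le n$ we apply
realification to (2.6) and get $2p^m\kappa_p=0$ in $KO$. By (3.1) the class
$a(d,n)(\xi-n)$ therefore vanishes at every odd prime.

For $p=2$, Theorem 2 suggests what to do. The polynomial $\Phi_2(q)^m=(1+q)^m$
is, up to the factor $q^{m/2}$, the character of the circle on the complex spinors
of $\R^{2m+1}$. So we replace the Koszul complex by real Clifford multiplication.
Put $b=2^{\phi(d-1)}$. By the Hurwitz--Radon construction there is a bilinear map
\[
\R^d\times\R^b\to\R^b,\qquad (v,y)\mapsto v\cdot y,\qquad |v\cdot y|=|v|\,|y| .
\]
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Over the configuration
$(x_1,\dots,x_n)$ define
\begin{align*}
(e_i\wedge e_j)\otimes y&\longmapsto e_ie_j\otimes(x_i-x_j)\cdot y\qquad(i\ne j),\\
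e_i\otimes y&\longmapsto e_i^2\otimes y .
\end{align*}
Both sides of the first formula change sign when $i$ and $j$ are interchanged, so
the map is well defined. It is compatible with $\Sigma_n$, and it is invertible
because $x_i\ne x_j$. Thus we have an isomorphism of bundles over $B_n(\R^d)$
\[
(\Lambda^2\xi\oplus\xi)\otimes\R^b\;\cong\;\operatorname{Sym}^2\xi\otimes\R^b .
\]
Since $\psi^2\xi=\operatorname{Sym}^2\xi-\Lambda^2\xi$, this says that
\begin{equation}
2^{\phi(d-1)}\kappa_2=0\quad\text{in } KO(B_n(\R^d)). \tag{3.2}
\end{equation}
No restriction on $d$ has been needed. By (3.1) the class $a(d,n)(\xi-n)$ vanishes
at the prime $2$ as well. An element of an abelian group which vanishes at every
prime is zero, so $s(d,n)$ divides $a(d,n)$.

Conversely suppose $N(\xi-n)=0$. For $p\le n$, shrinking $\R^d$ into a ball and
adding $n-p$ fixed points outside it gives a map $B_p(\R^d)\to B_n(\R^d)$, under
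which $\xi-n$ pulls back to $\xi-p$. Taking $p=2$, the theorem of Adams shows
that $2^{\phi(d-1)}$ divides $N$. Taking $p$ odd and applying $\psi^p-1$, we get
$N\eta=0$ on $B_p(\R^d)$, and hence on $C_p(\R^{2m+1})/\Gamma$. If $m\ge1$, then
(2.6) and (2.7) show that $\eta$ has order exactly $p^m$ in the $K$-theory of
this space. So $p^m$ divides $N$, and this completes the proof of Theorem 1.

\section{Manifolds}

Let $M$ be any connected smooth manifold, without boundary, of dimension $d\ge2$.
Since $M$ embeds in $\R^{2d}$, the class $\xi-n$ has finite order in
$KO(B_n(M))$. Denote this order by $s(M,n)$ and its $p$-part by $s_p(M,n)$. Since
$M$ contains $\R^d$, Theorem 1 gives
\begin{equation}
a(d,n)\ \text{ divides }\ s(M,n),\qquad s(M,n)\ \text{ divides }\ a(2d,n).
\tag{4.1}
\end{equation}

By (3.1), $s_p(M,n)$ is the order at $p$ of $\kappa_p$. For $n\ge p$, formula
(2.4) exhibits $\kappa_p$ as the direct image of a pull-back of the class $\eta$
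on $B_p(M)$. Using (3.1) again, with $n=p$, we see that $s_p(M,n)$ divides
$s_p(M,p)$. If $M$ is not compact it is diffeomorphic to the complement of a
properly embedded ray. We can then add fixed points on the ray, as at the end of
\S3, and so the two numbers are equal.

For odd $p$ there is a simple way to bound $s_p(M,p)$. By (2.5) the Euler class
of $V\otimes\C^j$ is $p^{j-1}\eta$. Hence, as in \S3,
\begin{equation}
\textbf{if $V\otimes\C^j$ has a nowhere zero section over $B_p(M)$, then
$s_p(M,n)$ divides $p^{j-1}$.} \tag{4.2}
\end{equation}

Such a section exists for reasons of dimension when $p$ is large. Forgetting one
point at a time displays $C_p(M)$ as an iterated fibre bundle over $M$. The $p-1$
fibres are open $d$-manifolds, so each has homotopy dimension at most $d-1$. Thus
the cohomology of $C_p(M)$, with any local coefficients, vanishes above degree
$d+(p-1)(d-1)$. The same is true for $B_p(M)$. Indeed, in the highest degree in
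which $B_p(M)$ has cohomology for some local system, the transfer from $C_p(M)$
is surjective, being induced by a surjection of local systems.

Now take $j=[(d+1)/2]$ and $p>d+1$. The real rank of $V\otimes\C^j$ is
\[
2j(p-1)\ge d(p-1)>d+(p-1)(d-1),
\]
so all the obstructions to a nowhere zero section vanish. Combining (4.2) with
(4.1) we arrive at\medskip

\noindent\textbf{Theorem 3.\quad Let $M$ be a connected $d$-manifold with
$d\ge2$, and let $p\le n$ be a prime. Then $s_p(M,n)$ divides $s_p(M,p)$, with
equality if $M$ is not compact. If $p>d+1$ then}
\[
s_p(M,n)=p^{[(d-1)/2]}.
\]

In particular $s(M,n)/a(d,n)$ is an integer bounded in terms of $d$ alone. For
non-compact $M$ it is independent of $n$ once $n\ge d+1$.

\section{Spheres}

For a closed manifold one cannot add points, and the primes $p\le d+1$ need
separate attention. We shall carry this out for $M=S^d$ with $d\ge3$, the case
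studied by Ren \cite{Re}.

The odd primes are immediate. The projection $S^d\to\R^d\subset\C^j$, with
$j=[(d+1)/2]$, is at most two-to-one. So for $p\ge3$ it defines a nowhere zero
section of $V\otimes\C^j$ over $B_p(S^d)$. By (4.1) and (4.2) we get
$s_p(S^d,n)=p^{[(d-1)/2]}$ for every odd $p\le n$.

Since $\R^d\subset S^d\subset\R^{d+1}$, Theorem 1 shows that $s_2(S^d,n)$ is
either $2^{\phi(d-1)}$ or $2^{\phi(d)}$. These differ only when
$d\equiv0,1,2,4\bmod8$. In those cases we put $N=s(S^d,n)$ and shall prove that
$2^{\phi(d)}$ divides $N$.

Suppose first that $d\equiv0\bmod4$. A stable trivialisation of $N\xi$ is a map
\[
g:C_n(S^d)\to O(r),\qquad g(\sigma x)=g(x)\rho(\sigma)^{-1},
\]
where $r$ is large and $\rho$ is the sum of $N$ permutation representations and a
trivial representation. A map $f:S^{d-1}\to O(r)$ has a class in
$\pi_{d-1}O(r)=\Z$, namely that of $f\cdot f(*)^{-1}$. This class is unchanged by
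free homotopy and by right translation.

Fix $x_2,\dots,x_n$, and let $\nu_i$ be the class of $g$ on the sphere obtained
by moving $x_1$ over the boundary of a small disc round $x_i$. These spheres
together bound the rest of $S^d$, so $\nu_2+\dots+\nu_n=0$. The transposition
$(2\,i)$ carries the $i$-th sphere to one which is homotopic in $C_n(S^d)$ to the
second, and it changes $g$ by a right translation. Hence all the $\nu_i$ are
equal, and so $\nu_2=0$.

The second sphere is homotopic to the one on which $x_1,x_2$ are opposite points
of the boundary of a small disc. On this $S^{d-1}$ the transposition $(12)$ is
the antipodal map. Since $\nu_2=0$, we can extend $g$ from this $S^{d-1}$ over the
upper hemisphere of a $d$-sphere, and then by equivariance over the lower one.
This gives a stable trivialisation of $NL$ over $\R P^d$. By the theorem of Adams,
$2^{\phi(d)}$ divides $N$.

Suppose next that $d\equiv1$ or $2\bmod8$, so that $d\ge9$. Let $Y$ be the space
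of pairs $(u,\ell)$, where $u\in S^d$ and $\ell$ is a line in $\R^{d+1}$
orthogonal to $u$. Let $Z$ be the space of triples $(u,\ell,v)$, where in addition
$v$ is a unit tangent vector at $u$. We map $Z$ to $B_n(S^d)$ as follows. Two
points are placed close to $u$ and on either side of it, in the direction $\ell$.
The other $n-2$ are placed in order on a short geodesic arc from $-u$ in the
direction $v$. Then $\xi-n$ pulls back to $L-1$, where $L$ comes from the
projections
\[
Z\to Y\to\R P^d .
\]
If $2^{\phi(d)}$ did not divide $N$, then $N(L-1)$ would be the element $\omega$
of order $2$ in $\widetilde{KO}(\R P^d)$. It is therefore enough to show that
$\omega$ remains non-zero on $Z$.

We begin with $Y$. The class $\omega$ vanishes on $\R P^{d-1}$, so
$\omega=h^*\gamma$, where $h:\R P^d\to S^d$ is the collapse and $\gamma$
generates $\widetilde{KO}(S^d)=\Z/2$. Now $Y$ is the sphere bundle of
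$E=L^\perp$. If $\omega$ vanished on $Y$, it would be the pull-back by the zero
section of a class $y$ on the Thom space of $E$. Orthogonal projection of a fixed
vector gives a section of $E$ with a single transverse zero. Hence the zero
section, as a map into the Thom space, is homotopic to $h$ followed by the
inclusion of a fibre (up to sign). So $y$ would restrict to $\gamma$ on the
fibre.

The Thom space is $(d-1)$-connected, so $y$ would lift to the $(d-1)$-connected
cover of $BO$, and the fundamental class $\iota$ of that cover would pull back to
the mod $2$ Thom class $U$. It is known \cite{St} that $Sq^2\iota=0$ for
$d\equiv1\bmod 8$ and that $Sq^3\iota=0$ for $d\equiv2\bmod8$. But
$w(E)=(1+x)^{-1}$, where $x$ generates $H^1(\R P^d,\Z/2)$, so that
$Sq^iU=x^iU\ne0$ for $i\le d$. This contradiction shows that $\omega\ne0$ on $Y$.

Finally $Z\to Y$ is the sphere bundle of the pull-back of $TS^d$, and we claim
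that $KO(Y)\to KO(Z)$ is injective. For $d$ odd the bundle has a section. For
$d\equiv2\bmod8$ we use the Gysin sequence. The bundle $TS^d$ is stably trivial,
with Euler class $2\theta$, where $\theta$ generates $\widetilde{KO}{}^d(S^d)$.
So the kernel is $2\theta\cdot KO^{-d}(Y)$. Since $\theta$ is supported on a disc,
a product $\theta y$ depends only on the restriction of $y$ to a fibre
$\R P^{d-1}$ of $Y\to S^d$. By Fujii's calculation \cite{Fu}, the group
$KO^{-2}(\R P^{8k+1})$ is annihilated by $2$, and hence the kernel is zero. Thus
$\omega\ne0$ on $Z$, and we have established\medskip

\noindent\textbf{Theorem 4.\quad For $d\ge3$ and $n\ge2$ the order of $\xi-n$ in
$KO(B_n(S^d))$ is}
\[
2^{\phi(d)}\prod_{3\le p\le n}p^{[(d-1)/2]}.
\]

\noindent\textbf{Remarks}

\begin{enumerate}
\item The proof of (3.1) is equally valid for complex $K$-theory, and (2.6) and
(2.7) include the prime $2$. So over $B_n(\R^d)$ the complexification of $\xi-n$
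has order $\prod_{p\le n}p^{[(d-1)/2]}$. This is the value at $q=1$ of the product
of the annihilators in Theorem 2.

\item For a general manifold, Theorem 3 leaves the primes $p\le d+1$ undetermined.
When $M$ is not compact it reduces them to finitely many calculations, one on each
$B_p(M)$.

\item The argument (2.3) gives a lower bound for the equivariant annihilator of
any virtual representation of $\Sigma_n$. We have not determined the orders of the
flat bundles associated with the other representations.
\end{enumerate}

\end{document}
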